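\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hardy space estimates without atomic decompositions]
{Weighted and variable Hardy space estimates without atomic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


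\begin{abstract}
We give short proofs that singular and fractional integrals are bounded on
weighted and variable exponent Hardy spaces, under the hypotheses of
Cruz-Uribe, Moen and Nguyen. We work directly from the definition of these
spaces by the grand maximal function, and use no atomic decomposition theorem,
vector-valued inequality or square function. For singular integrals the main
step is a telescoping sum. For fractional integrals it is a pointwise
inequality.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give short proofs of the six main theorems of
Cruz-Uribe, Moen and Nguyen~\cite{CMN}, which concern singular and fractional
integrals on the weighted Hardy spaces $H^p(w)$ and the variable Hardy spaces
$H^\pp$. We treat the two scales together. Let $X$ be one of the following
spaces, and attach to it an index $p_X$:
\begin{align*}
X&=L^p(w), && 0<p<\infty,\quad w\in A_\infty, && p_X=p/r_w;\\
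X&=L^\pp, && 0<p_-\le p_+<\infty,\quad \pp\in LH, && p_X=p_-.
\end{align*}
Here $r_w=\inf\{r\geq 1:w\in A_r\}$. The Hardy space $H^X$ consists of the
tempered distributions $f$ whose grand maximal function $\M f$ lies in $X$.
(Section~\ref{sec:prelim} contains the definitions.)

We begin with singular integrals. By a Calder\'on-Zygmund operator we mean a
bounded linear operator $T$ on $L^2$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for
$f\in L^\infty_c$ and $x\notin\supp f$, where $|K(x,y)|\le C|x-y|^{-n}$ and,
for some $0<\delta\le1$,
\[
|K(x,y+h)-K(x,y)|+|K(x+h,y)-K(x,y)|\le\frac{C|h|^\delta}{|x-y|^{n+\delta}},
\qquad |h|\le\tfrac12|x-y|.
\]
Given an integer $L\ge-1$, we say that $T$ has \emph{order $L$} if in addition
\begin{equation}\label{eq:smooth}
|\partial_y^\beta K(x,y+h)-\partial_y^\beta K(x,y)|
\le\frac{C|h|^\delta}{|x-y|^{n+L+1+\delta}}
\end{equation}
for $|\beta|=L+1$ and $|h|\le\frac12|x-y|$, and if
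\begin{equation}\label{eq:moments}
\int x^\beta\, Ta(x)\,dx=0,\qquad |\beta|\le L,
\end{equation}
for each $a\in L^\infty_c$ whose moments vanish up to order $L+1$. When $L=-1$
these conditions add nothing.

\begin{theorem}\label{thm:czo}
Let $L=\max\big(\lfloor n(1/p_X-1)\rfloor,-1\big)$. If $T$ is a
Calder\'on-Zygmund operator of order $L$, then $T:H^X\to H^X$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $N\geq0$ be an integer with $N>\lfloor n(1/p_X-1)\rfloor$. Let
$Tf=\mathrm{p.v.}\,K*f$ be bounded on $L^2$, and suppose that
$|\partial^\beta K(x)|\le C|x|^{-n-|\beta|}$ for $|\beta|\le N+1$. Then
$T:H^X\to H^X$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:czo} is \cite[Theorems~1.9 and~1.11]{CMN}.
Theorem~\ref{thm:conv} is \cite[Theorems~1.1 and~1.3]{CMN}; we have written out
the conventions, also in force there, that $N\ge0$ and that $T$ is bounded on
$L^2$. For earlier weighted results see \cite{ST,LZ,HO}. The variable exponent
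case of Theorem~\ref{thm:conv} goes back to \cite{CW,NS}.
\end{remark}

We turn next to the fractional integral
$I_\alpha f(x)=\int|x-y|^{\alpha-n}f(y)\,dy$.

\begin{theorem}\label{thm:frac}
Let $0<\alpha<n$.
\begin{enumerate}
\item If $0<p<\frac n\alpha$, $\frac1p-\frac1q=\frac\alpha n$ and
$w^p\in RH_{q/p}$, then $I_\alpha:H^p(w^p)\to H^q(w^q)$.
\item If $\pp\in LH$, $0<p_-\le p_+<\frac n\alpha$ and
$\frac1\pp-\frac1\qq=\frac\alpha n$, then $I_\alpha:H^\pp\to H^\qq$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorems~1.5 and~1.7]{CMN}. The first part is originally due to
Str\"omberg and Wheeden~\cite{SW}, and the second to Rocha and
Urciuolo~\cite{RU}.
\end{remark}

\medskip

What we offer is a shorter route to these theorems. The proofs in \cite{CMN}
rest on finite atomic decompositions, the radial maximal characterization of
$H^X$, several vector-valued inequalities, and several extrapolation theorems.
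Other treatments use atoms and molecules \cite{CJY,Rocha,WYY} or
Littlewood-Paley theory \cite{HO,LZ}. Recently, Conde Alonso, Lorist and
Rey~\cite{CLR} obtained sharp bounds from $H^p(w)$ to $L^p(w)$ by a
cancellative form of sparse domination; see also Di~Plinio~\cite{DP}. Our
proofs use none of these tools, and no theorem about Hardy spaces, even
unweighted ones. We quote only the textbook facts about weights and Lebesgue
spaces listed in Section~\ref{sec:prelim}. One of them, the boundedness of $T$
on $L^s(v)$ for $s>1$ and $v\in A_1$, is not needed in \cite{CMN}.

The proofs have three ingredients. The first is a splitting $f=g+b$ at a single
height $\lambda$. We attach to each dyadic cube $Q$ an explicit smooth function
$f_Q$, and let $b$ be the sum of those $f_Q$ for which $Q$ lies well inside
$\{\M f>\lambda\}$. This sum telescopes at each point, which gives
$|g|\lesssim\min(\M f,\lambda)$. Outside $\{\M f>\lambda\}$, the function
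$\M(Tb)$ is controlled by a geometric series. There is no Whitney covering or
polynomial projection, and different heights are never compared.

This splitting combines two classical ideas. Estimating a singular integral on
$H^p$ one height at a time is the method of Fefferman and Stein~\cite{FS}; see
also \cite{FRS}. Truncating a reproducing formula along the level sets of a
maximal function is due to Calder\'on~\cite{Cal}; see also Wilson~\cite{Wil}.
The construction closest to ours is that of Dekel, Kerkyacharian, Kyriazis and
Petrushev~\cite{DKKP}, who use the same telescoping identity, and pieces like
$f_Q$ are familiar from \cite{FJ}. In \cite{Cal,DKKP,Wil} the pieces are then
regrouped, over all heights, into an atomic decomposition. Our point is that
this step can be omitted.

The second ingredient is the Rubio de Francia algorithm, which reduces both
scales of spaces to $A_1$ weights. For variable Hardy spaces it was used in
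this way in~\cite{CW}.

The third ingredient, which is independent of the other two, is the pointwise
bound
\[
\M(I_\alpha f)\lesssim\sum_{Q\text{ dyadic}}\ell(Q)^\alpha
\big(\inf_Q\M f\big)\chi_Q .
\]
The usual proof of the Carleson embedding lemma turns it into
Theorem~\ref{thm:frac}.

\medskip

Section~\ref{sec:prelim} collects the preliminaries, and
Section~\ref{sec:decomp} constructs the splitting. We prove
Theorems~\ref{thm:czo} and~\ref{thm:conv} in Section~\ref{sec:sio}, and
Theorem~\ref{thm:frac} in Section~\ref{sec:frac}, which can be read directly
after Section~\ref{sec:prelim}.

A cube $Q\subset\R^n$ has center $c_Q$ and side length $\ell(Q)$, and
$\langle h\rangle_Q$ is the mean of $h$ over $Q$. We put
$\varphi_t(x)=t^{-n}\varphi(x/t)$ and $v(E)=\int_Ev$. The constants implicit in
$\lesssim$ and $\approx$ never depend on $f$ or $\lambda$, and they depend on
an $A_1$ weight only through an upper bound for its $A_1$ constant.

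\section{Preliminaries}\label{sec:prelim}

For $0\le\alpha<n$ let
$M_\alpha h(x)=\sup_{Q\ni x}\ell(Q)^\alpha\langle|h|\rangle_Q$, and let
$M=M_0$. A weight $w$ belongs to $A_s$, $1<s<\infty$, if
$\langle w\rangle_Q\langle w^{1-s'}\rangle_Q^{s-1}\le C$ for all cubes, and to
$RH_s$ if $\langle w^s\rangle_Q^{1/s}\le C\langle w\rangle_Q$. The classes
$A_s$ increase with $s$, and their union is $A_\infty$. A weight $v$ belongs to
$A_1$ if $Mv\le Cv$ a.e. In this case $v(x)\ge c_v(1+|x|)^{-n}$, so
$v(\R^n)=\infty$.

The quasi-norm of $L^\pp$ is
$\inf\{\lambda>0:\int|f(x)/\lambda|^{p(x)}dx\le1\}$, and $p_-$, $p_+$ are the
essential infimum and supremum of $\pp$. We write $\pp\in LH$ if
$|p(x)-p(y)|\le C/\log(1/|x-y|)$ for $|x-y|<\frac12$ and
$|p(x)-p_\infty|\le C/\log(e+|x|)$ for some constant $p_\infty$.

We quote the following facts. See \cite[Chapter~7]{Duo} and \cite{MW,SW} for
weights, and \cite{CF} for variable exponents.
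\begin{itemize}
\item[(a)] $M$ is bounded on $L^s(w)$ if $1<s<\infty$ and $w\in A_s$, and on
$L^\pp$ if $\pp\in LH$ and $1<p_-\le p_+<\infty$.
\item[(b)] If $1<s<\infty$ and $v\in A_1$, then $M$ and every
Calder\'on-Zygmund operator are bounded on $L^s(v)$, with norms controlled by
the $A_1$ constant of $v$.
\item[(c)] Let $0<\alpha<n$. If $1<p<\frac n\alpha$,
$\frac1p-\frac1q=\frac\alpha n$ and
$\sup_Q\langle u^q\rangle_Q^{1/q}\langle u^{-p'}\rangle_Q^{1/p'}<\infty$, then
$M_\alpha:L^p(u^p)\to L^q(u^q)$. If $\pp\in LH$, $1<p_-\le p_+<\frac n\alpha$
and $\frac1\pp-\frac1\qq=\frac\alpha n$, then $M_\alpha:L^\pp\to L^\qq$.
\item[(d)] If $w\in RH_s$, then $w$ and $w^s$ belong to $A_\infty$.
\end{itemize}

For $0<s<p_X$ let $X_s'$ be $L^{(p/s)'}(w^{1-(p/s)'})$ if $X=L^p(w)$, and
$L^{(\pp/s)'}$ if $X=L^\pp$. By H\"older's inequality and its converse, every
measurable $G\ge0$ satisfies
\begin{equation}\label{eq:dual}
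\|G\|_X^s\approx\sup\Big\{\int G^sh:\ h\ge0,\ \|h\|_{X_s'}=1\Big\}.
\end{equation}
The next lemma is all that we need from extrapolation theory.

\begin{lemma}\label{lem:rdf}
Given $0<s<p_X$, there is a nonempty family $\W_s$ of weights with uniformly
bounded $A_1$ constants such that
$\|G\|_X^s\approx\sup_{v\in\W_s}\int G^sv$ for all measurable $G\ge0$.
\end{lemma}

\begin{proof}
By (a), $M$ has finite norm $A$ on $X_s'$. (In the weighted case $p/s>r_w$, so
$w\in A_{p/s}$, that is, $w^{1-(p/s)'}\in A_{(p/s)'}$.) Replace each $h$ in
\eqref{eq:dual} by $v=\sum_{k\ge0}(2A)^{-k}M^kh$. Then $h\le v$,
$\|v\|_{X_s'}\le2$ and $Mv\le2Av$.
\end{proof}

We now define the Hardy spaces. Fix a large integer $N_0$; our proofs work
whenever $N_0\ge1+n/\min(1,p_X)$. For $\varphi\in\Ss$ and $f\in\Ss'$ put
\[
\|\varphi\|_*=\max_{|\beta|\le N_0}\sup_x\,(1+|x|)^{N_0}|\partial^\beta\varphi(x)|,
\qquad
\M f(x)=\sup_{\|\varphi\|_*\le1}\ \sup_{t>0}|\varphi_t*f(x)|,
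\]
and $\|f\|_{H^X}=\|\M f\|_X$. (In \cite{CMN} the test functions are normalized
by another family of norms generating the topology of $\Ss$. For large $N_0$
the two conventions define the same spaces.)

The function $\M f$ is lower semicontinuous, and
$|f|\lesssim\M f\lesssim Mf$ a.e.\ when $f$ is a function. Translating the test
function shows that for all $x,z\in\R^n$,
\begin{equation}\label{eq:shift}
|\varphi_t*f(x)|\le\|\varphi\|_*\big(1+|x-z|/t\big)^{N_0}\M f(z).
\end{equation}
In particular, if $\sum_j\M f_j$ is finite at one point, then $\sum_jf_j$
converges unconditionally in $\Ss'$, and
\begin{equation}\label{eq:series}
\M\Big(\sum_jf_j\Big)\le\sum_j\M f_j .
\end{equation}
Applied to series with $\|f_j\|_{H^X}\le2^{-j}$, this shows that $H^X$ is
complete.

\section{A decomposition at one height}\label{sec:decomp}

Fix an integer $L\ge0$. Choose $\theta\in C_c^\infty(B(0,\frac12))$ with
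$\int\theta=1$ and $\int x^\beta\theta=0$ for $1\le|\beta|\le L+1$; this is
possible because the moments are linearly independent functionals. Put
\[
\psi=\theta-\theta_2,\qquad\eta=\theta+\theta_2,\qquad\Phi=\theta*\theta,
\]
so that $\psi_t*\eta_t=\Phi_t-\Phi_{2t}$. Let $f\in\Ss'$ and $F=\M f$. For a
dyadic cube $Q$ of side $t$ define
\[
f_Q(x)=\int_Q\psi_t(x-y)\,(\eta_t*f)(y)\,dy .
\]
This smooth function is supported in the ball $B_Q=B(c_Q,\kappa t)$, where
$\kappa=2\sqrt n$. Like $\psi$, it has vanishing moments up to order $L+1$. By
\eqref{eq:shift} and the choice of $\psi$ and $\eta$,
\begin{equation}\label{eq:pieces}
\|f_Q\|_\infty\lesssim\inf_{6B_Q}F,
\qquad
\sum_{\ell(Q)=t}f_Q=\Phi_t*f-\Phi_{2t}*f .
\end{equation}

Now let $\lambda>0$ be such that the open set $\Omega=\{F>\lambda\}$ is not all
of $\R^n$. (Every $\lambda$ qualifies if $F\in L^s(v)$ for some $s>0$ and
$v\in A_1$, since then $v(\Omega)<\infty=v(\R^n)$.) Put
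$d(x)=\dist(x,\Omega^c)$ and
\[
\B=\{Q\text{ dyadic}:\ d(c_Q)\ge4\kappa\ell(Q)\},
\qquad
b^\eps=\sum_{Q\in\B,\ \ell(Q)\ge\eps}f_Q\quad(\eps\in2^\Z).
\]
Since $d$ is $1$-Lipschitz,
\begin{equation}\label{eq:deep}
\ell(Q)\le d(x)\le2d(c_Q),\qquad Q\in\B,\ x\in B_Q.
\end{equation}
Thus the sum defining $b^\eps$ is locally finite, and $b^\eps(x)=0$ when
$d(x)<\eps$.

\begin{lemma}\label{lem:good}
We have $|\Phi_\eps*f-b^\eps|\lesssim\min(F,\lambda)$, uniformly in
$\eps\in2^\Z$.
\end{lemma}

\begin{proof}
Fix $x$, and let $\tau$ be the least element of $2^\Z$ with $\tau\ge\eps$ and
$5\kappa\tau\ge d(x)$. Only cubes with $x\in B_Q$ contribute at $x$, and for
them $|d(c_Q)-d(x)|<\kappa\ell(Q)$. Such a cube belongs to $\B$ if
$\eps\le\ell(Q)<\tau$, because then $d(x)>5\kappa\ell(Q)$. It does not belong
to $\B$ if $\ell(Q)\ge2\tau$, because then $d(x)\le\frac52\kappa\ell(Q)$. By
\eqref{eq:pieces} the scales below $\tau$ telescope, and we get
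\begin{equation}\label{eq:telescope}
\Phi_\eps*f(x)-b^\eps(x)=\Phi_\tau*f(x)-\sum_{Q\in\B,\ \ell(Q)=\tau}f_Q(x).
\end{equation}
The right side has a bounded number of nonzero terms. By \eqref{eq:shift} and
\eqref{eq:pieces}, each is $O(F(z))$ whenever $|z-x|\le5\kappa\tau$. We may
take $z=x$, and we may also take for $z$ a point of $\Omega^c$ nearest to $x$.
\end{proof}

\section{Singular integral operators}\label{sec:sio}

We first estimate the tail of $T$ on a single piece. The lemma below is a
version of \cite[Lemma~7.2]{CMN} for the grand maximal function; as there, the
proof is two applications of Taylor's formula. In this section
$n+L+1\le N_0$, as is the case in Theorem~\ref{thm:czo}.

\begin{lemma}\label{lem:tail}
Let $T$ have order $L\ge0$. If $a\in L^\infty$ is supported in $B(c,\rho)$ and
its moments vanish up to order $L+1$, then
\[
\M(Ta)(x)\lesssim\|a\|_\infty\Big(\frac{\rho}{|x-c|}\Big)^{n+L+1},
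\qquad|x-c|\ge4\rho.
\]
\end{lemma}

\begin{proof}
The hypotheses on $T$ are invariant under translation and dilation, so we may
assume $c=0$ and $\rho=\|a\|_\infty=1$. Let $m=L+1$. Subtracting from
$K(z,\cdot)$ its Taylor polynomial of degree $m$ at $0$, we get from
\eqref{eq:smooth} that $|Ta(z)|\lesssim|z|^{-n-m-\delta}$ for $|z|\ge2$. Since
also $\|Ta\|_2\lesssim1$,
\begin{equation}\label{eq:integrable}
\int(1+|z|)^m|Ta(z)|\,dz\lesssim1 .
\end{equation}

Let $|x|\ge4$, $\|\varphi\|_*\le1$, $t>0$, and $k(z)=\varphi_t(x-z)$. Whatever
the value of $t$, we have $\|k\|_1\lesssim1$ and
$|\partial^\beta k(z)|\le|x-z|^{-n-|\beta|}$ for $|\beta|\le m$. Let $P$ be the
Taylor polynomial of $k$ of degree $L$ at $0$. Then $C|z|^m|x|^{-n-m}$ bounds
$|k(z)-P(z)|$ when $|z|\le|x|/2$, and bounds $|P(z)|$ when $|z|>|x|/2$. By
\eqref{eq:moments}, $\varphi_t*Ta(x)=\int(k-P)\,Ta$, and so
\[
|\varphi_t*Ta(x)|\lesssim|x|^{-n-m}\int|z|^m|Ta(z)|\,dz
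+\|k\|_1\sup_{|z|>|x|/2}|Ta(z)|\lesssim|x|^{-n-m}.\qedhere
\]
\end{proof}

Next we add up the tails, keeping the notation of Section~\ref{sec:decomp}. The
computation is the classical one for the Marcinkiewicz integral.

\begin{lemma}\label{lem:bad}
Let $T$ have order $L\ge0$, let $\frac n{n+L+1}<r\le1$, and let $v\in A_1$.
Then
\[
\int_{\Omega^c}\Big(\sum_{Q\in\B}\M(Tf_Q)\Big)^rv\lesssim\int_\Omega F^rv .
\]
\end{lemma}

\begin{proof}
Write $r(n+L+1)=n+\sigma$, so that $\sigma>0$. For $Q\in\B$,
\begin{align*}
\int_{\Omega^c}\M(Tf_Q)^rv
&\lesssim\big(\inf_QF\big)^r\int_{|x-c_Q|\ge d(c_Q)}
\Big(\frac{\ell(Q)}{|x-c_Q|}\Big)^{n+\sigma}v(x)\,dx\\
&\lesssim\big(\inf_QF\big)^r\,|Q|\Big(\frac{\ell(Q)}{d(c_Q)}\Big)^\sigma\inf_QMv
\lesssim\int_Q\Big(\frac{\ell(Q)}{d(y)}\Big)^\sigma F(y)^rv(y)\,dy .
\end{align*}
The first step is Lemma~\ref{lem:tail} and \eqref{eq:pieces}, the second is a
sum over dyadic annuli, and the third uses \eqref{eq:deep} and $v\in A_1$. Now
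sum over $Q\in\B$, using $r\le1$. These cubes lie in $\Omega$, and those
containing a given point $y$ have distinct side lengths, all at most $d(y)$.
Hence $\sum_{Q\in\B,\,Q\ni y}(\ell(Q)/d(y))^\sigma\lesssim1$.
\end{proof}

We come to the main estimate. If $f\in L^2(v)$ for some $v\in A_1$, then by (b)
the functions $T(f\chi_{B(0,R)})$ converge in $L^2(v)$ as $R\to\infty$, and
hence locally in measure. The limit $Tf$ is therefore independent of $v$ and
linear in $f$.

\begin{proposition}\label{prop:A1}
Let $T$ have order $L\ge-1$, let $\frac n{n+L+1}<s<2$, and let $v\in A_1$. If
$f\in L^\infty$ and $F=\M f\in L^s(v)$, then $f\in L^2(v)$ and
\[
\int\M(Tf)^sv\lesssim\int F^sv .
\]
\end{proposition}

\begin{proof}
Since $F$ is bounded, $|f|\lesssim F\in L^2(v)$. If $L=-1$, then $s>1$ and the
estimate follows from (b). So let $L\ge0$, fix $r$ with
$\frac n{n+L+1}<r<\min(s,1)$, and decompose $f$ at a height $\lambda>0$.

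Outside $\Omega$ we have $b^\eps=0$. At each point of $\Omega$, the right side
of \eqref{eq:telescope} is independent of $\eps$ for small $\eps$. Since
$\Phi_\eps*f\to f$ a.e.\ as $\eps\to0$, the functions $b^\eps$ converge a.e.\
to some $b$. By Lemma~\ref{lem:good}, $g=f-b$ satisfies
$|g|\lesssim\min(F,\lambda)$. Moreover, $\sum_{\ell(Q)=t}|f_Q|\lesssim F$ and
$|b^\eps|\lesssim F$, while $b^\eps\to0$ pointwise as $\eps\to\infty$. By
dominated convergence,
$b=\sum_{t\in2^\Z}\sum_{Q\in\B,\,\ell(Q)=t}f_Q$, with both sums converging in
$L^2(v)$. On this space $\M\circ T$ is sublinear and, by (b), bounded.
Therefore
\[
\M(Tf)\le\M(Tg)+\sum_{Q\in\B}\M(Tf_Q)\quad\text{a.e.}
\]
Apply Chebyshev's inequality, using (b) for the first term and
Lemma~\ref{lem:bad} for the second:
\begin{align*}
v(\{\M(Tf)>2\lambda\})
&\lesssim v(\Omega)+\lambda^{-2}\int\min(F,\lambda)^2v
+\lambda^{-r}\int_\Omega F^rv\\
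&\lesssim\lambda^{-2}\int_{\{F\le\lambda\}}F^2v
+\lambda^{-r}\int_{\{F>\lambda\}}F^rv .
\end{align*}
Multiply by $\lambda^{s-1}$ and integrate over $\lambda>0$. Since $r<s<2$, the
last line becomes $\big(\frac1{2-s}+\frac1{s-r}\big)\int F^sv$.
\end{proof}

The same two lemmas, applied to the identity operator, provide a dense
subspace.

\begin{lemma}\label{lem:dense}
$L^\infty\cap H^X$ is dense in $H^X$.
\end{lemma}

\begin{proof}
Let $L=\max(\lfloor n(1/p_X-1)\rfloor,0)$ and fix $r$ with
$\frac n{n+L+1}<r<\min(1,p_X)$. Take $f\in H^X$ and $v\in\W_r$, so that
$F\in L^r(v)$, and decompose $f$ at height $\lambda$. The identity is a
Calder\'on-Zygmund operator of order $L$, with $K=0$. By Lemma~\ref{lem:bad},
$\sum_{Q\in\B}\M f_Q$ is finite a.e.\ on $\Omega^c$, a set of positive measure.
Thus $b=\sum_{Q\in\B}f_Q$ converges in $\Ss'$. The distribution $g=f-b$ is the
limit of $\Phi_\eps*f-b^\eps$ as $\eps\to0$, so $\|g\|_\infty\lesssim\lambda$
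by Lemma~\ref{lem:good}.

On $\Omega$ we have $\M b\le F+\M g\lesssim F$. On $\Omega^c$ we use
\eqref{eq:series} and Lemma~\ref{lem:bad}. Together these give
$\int(\M b)^rv\lesssim\int_\Omega F^rv$. Since $b$ does not depend on $v$,
Lemma~\ref{lem:rdf} yields
\[
\|f-g\|_{H^X}\lesssim\|F\chi_{\{F>\lambda\}}\|_X .
\]
By dominated convergence this tends to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:czo}]
We have $L+1>n(1/p_X-1)$, so there is an $s$ with
$\frac n{n+L+1}<s<\min(p_X,2)$. For $f\in L^\infty\cap H^X$,
Lemma~\ref{lem:rdf} and Proposition~\ref{prop:A1} give
\[
\|Tf\|_{H^X}^s\approx\sup_{v\in\W_s}\int\M(Tf)^sv
\lesssim\sup_{v\in\W_s}\int(\M f)^sv\approx\|f\|_{H^X}^s .
\]
By Lemma~\ref{lem:dense} and completeness, $T$ has a unique bounded extension
to $H^X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We check that $T$ has the order $L$ required in Theorem~\ref{thm:czo}. Since
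$N\ge L+1$, the mean value theorem gives all the kernel estimates, with
$\delta=1$. Now let $L\geq0$, and let $a\in L^\infty_c$ have vanishing moments
up to order $L+1$. The proof of \eqref{eq:integrable} did not use
\eqref{eq:moments}, so $\widehat{Ta}\in C^{L+1}$. As $T$ is given by a bounded
Fourier multiplier,
$|\widehat{Ta}(\xi)|\lesssim|\hat a(\xi)|=O(|\xi|^{L+2})$. Hence the
derivatives of $\widehat{Ta}$ of order at most $L$ vanish at the origin, which
is \eqref{eq:moments}.
\end{proof}

\section{Fractional integral operators}\label{sec:frac}

Choose $0\le\omega\in C_c^\infty(\R^n\setminus\{0\})$ with
$\sum_{t\in2^\Z}\omega(x/t)=1$ for $x\ne0$, and put
$\zeta(x)=|x|^{\alpha-n}\omega(x)$. Then
$|x|^{\alpha-n}=\sum_{t\in2^\Z}t^\alpha\zeta_t(x)$, and so
\begin{equation}\label{eq:Ialpha}
I_\alpha f=\sum_{t\in2^\Z}t^\alpha\,\zeta_t*f
\end{equation}
for every function $f$ such that $I_\alpha|f|$ is locally integrable. We will
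see that the series converges in $\Ss'$ for all $f$ in the Hardy spaces of
Theorem~\ref{thm:frac}. It thus defines $I_\alpha$ there, and no density
argument is needed. Its majorant
\[
Sf=\sum_{t\in2^\Z}t^\alpha\,\M(\zeta_t*f)
\]
satisfies an inequality with an arbitrary weight.

\begin{proposition}\label{prop:frac}
If $f\in\Ss'$, $0<r\le1$, and $h\ge0$ is measurable, then
\[
\int(Sf)^rh\lesssim\int(\M f)^r\,M_{\alpha r}h .
\]
\end{proposition}

\begin{proof}
For any $\varphi,\gamma\in\Ss$ and $0<\eps\le1$ we have
$\|\varphi*\gamma_\eps\|_*\lesssim\|\varphi\|_*\|\gamma\|_*$. To see this, put
the derivatives on $\varphi$, and use
$(1+|x|)^{N_0}\lesssim(1+|x-y|)^{N_0}+|y|^{N_0}$,
$|y|^{N_0}|\gamma_\eps(y)|\le\eps^{N_0-n}\|\gamma\|_*$ and $N_0>n$.
Consequently, if $\|\varphi\|_*\le1$ and $u,t>0$, then
$\varphi_u*\zeta_t=\Psi_{\max(u,t)}$ for some $\Psi$ with
$\|\Psi\|_*\lesssim1$. By \eqref{eq:shift}, with $F=\M f$, we get
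$\M(\zeta_t*f)(x)\lesssim F(z)$ whenever $|x-z|\le\sqrt n\,t$. Summing over
dyadic cubes,
\[
Sf\lesssim\sum_Q\ell(Q)^\alpha\big(\inf_QF\big)\chi_Q .
\]
Let $E_\lambda=\{F^r>\lambda\}$. Since $r\le1$,
\[
\int(Sf)^rh\lesssim\sum_Q\big(\inf_QF\big)^r\ell(Q)^{\alpha r}h(Q)
\le\int_0^\infty\sum_{Q\subset E_\lambda}\ell(Q)^{\alpha r}h(Q)\,d\lambda .
\]
Take finitely many dyadic cubes $Q\subset E_\lambda$, and let $R$ run over the
maximal ones, which are disjoint. Summing a geometric series inside each $R$
gives
\[
\sum_Q\ell(Q)^{\alpha r}h(Q)\lesssim\sum_R\ell(R)^{\alpha r}h(R)
\le\int_{E_\lambda}M_{\alpha r}h .
\]
The same bound therefore holds for the sum over all $Q\subset E_\lambda$, and
it remains to integrate in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $(X,Y)$ be $(L^p(w^p),L^q(w^q))$ or $(L^\pp,L^\qq)$. We claim that
$M_{\alpha r}:Y_r'\to X_r'$ for all small $r>0$.

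In the weighted case, $w^p,w^q\in A_\infty$ by (d). Let $\bar p=p/r$,
$\bar q=q/r$ and $u=w^{-r}$. Then $Y_r'=L^{\bar q'}(u^{\bar q'})$,
$X_r'=L^{\bar p'}(u^{\bar p'})$ and
$\frac1{\bar q'}-\frac1{\bar p'}=\frac{\alpha r}n$. The hypothesis of (c) is
that $\langle w^{-r\bar p'}\rangle_Q^{1/\bar p'}\langle w^q\rangle_Q^{1/\bar q}$
be bounded, which says that $w^q\in A_{1+\bar q/\bar p'}$. This holds for small
$r$, since $\bar q/\bar p'=q/r-q/p\to\infty$ as $r\to0$. In the variable case
the exponents satisfy the same relation, and (c) applies as soon as
$r<\min(1,p_-)$. This proves the claim.

By \eqref{eq:dual} and Proposition~\ref{prop:frac},
\[
\|Sf\|_Y^r\lesssim\sup_{\|h\|_{Y_r'}=1}\int(\M f)^rM_{\alpha r}h
\lesssim\|\M f\|_X^r .
\]
If $f\in H^X$, then $Sf$ is finite a.e., so the series \eqref{eq:Ialpha}
converges in $\Ss'$. By \eqref{eq:series}, $\M(I_\alpha f)\le Sf$, and hence
$\|I_\alpha f\|_{H^Y}\lesssim\|f\|_{H^X}$.
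\end{proof}

\begin{thebibliography}{99}

\bibitem{Cal}
A.~P. Calder\'on.
An atomic decomposition of distributions in parabolic $H^p$ spaces.
{\em Adv. Math.}, 25(3):216--225, 1977.

\bibitem{CJY}
Y.~Chen, H.~Jia, and D.~Yang.
Boundedness of fractional integrals on Hardy spaces associated with ball
quasi-Banach function spaces.
arXiv:2206.06080, 2022.

\bibitem{CLR}
J.~M. Conde Alonso, E.~Lorist, and G.~Rey.
Cancellative sparse domination.
arXiv:2603.08446, 2026.

\bibitem{CF}
D.~Cruz-Uribe and A.~Fiorenza.
{\em Variable Lebesgue Spaces: Foundations and Harmonic Analysis}.
Birkh\"auser, Basel, 2013.

\bibitem{CMN}
D.~Cruz-Uribe, K.~Moen, and H.~V. Nguyen.
A new approach to norm inequalities on weighted and variable Hardy spaces.
{\em Ann. Acad. Sci. Fenn. Math.}, 45:175--198, 2020.
Numbering as in arXiv:1902.01519.

\bibitem{CW}
D.~Cruz-Uribe and L.-A. Wang.
Variable Hardy spaces.
{\em Indiana Univ. Math. J.}, 63(2):447--493, 2014.

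\bibitem{DKKP}
S.~Dekel, G.~Kerkyacharian, G.~Kyriazis, and P.~Petrushev.
A new proof of the atomic decomposition of Hardy spaces.
arXiv:1409.0419, 2014.

\bibitem{DP}
F.~Di~Plinio.
Sparse domination modulo polynomials.
arXiv:2610.09771, 2026.

\bibitem{Duo}
J.~Duoandikoetxea.
{\em Fourier Analysis}, volume~29 of {\em Graduate Studies in Mathematics}.
Amer. Math. Soc., Providence, RI, 2001.

\bibitem{FRS}
C.~Fefferman, N.~M. Rivi\`ere, and Y.~Sagher.
Interpolation between $H^p$ spaces: the real method.
{\em Trans. Amer. Math. Soc.}, 191:75--81, 1974.

\bibitem{FS}
C.~Fefferman and E.~M. Stein.
$H^p$ spaces of several variables.
{\em Acta Math.}, 129:137--193, 1972.

\bibitem{FJ}
M.~Frazier and B.~Jawerth.
Decomposition of Besov spaces.
{\em Indiana Univ. Math. J.}, 34(4):777--799, 1985.

\bibitem{HO}
J.~Hart and L.~Oliveira.
Hardy space estimates for limited ranges of Muckenhoupt weights.
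{\em Adv. Math.}, 313:803--838, 2017.

\bibitem{LZ}
G.~Lu and Y.~Zhu.
Bounds of singular integrals on weighted Hardy spaces and discrete
Littlewood-Paley analysis.
{\em J. Geom. Anal.}, 22(3):666--684, 2012.

\bibitem{MW}
B.~Muckenhoupt and R.~L. Wheeden.
Weighted norm inequalities for fractional integrals.
{\em Trans. Amer. Math. Soc.}, 192:261--274, 1974.

\bibitem{NS}
E.~Nakai and Y.~Sawano.
Hardy spaces with variable exponents and generalized Campanato spaces.
{\em J. Funct. Anal.}, 262(9):3665--3748, 2012.

\bibitem{Rocha}
P.~Rocha.
On the atomic and molecular decomposition of weighted Hardy spaces.
{\em Rev. Un. Mat. Argentina}, 61(2):229--247, 2020.

\bibitem{RU}
P.~Rocha and M.~Urciuolo.
Fractional type integral operators on variable Hardy spaces.
{\em Acta Math. Hungar.}, 143(2):502--514, 2014.

\bibitem{ST}
J.-O. Str\"omberg and A.~Torchinsky.
{\em Weighted Hardy Spaces}, volume 1381 of {\em Lecture Notes in Mathematics}.
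Springer-Verlag, Berlin, 1989.

\bibitem{SW}
J.-O. Str\"omberg and R.~L. Wheeden.
Fractional integrals on weighted $H^p$ and $L^p$ spaces.
{\em Trans. Amer. Math. Soc.}, 287(1):293--321, 1985.

\bibitem{WYY}
F.~Wang, D.~Yang, and S.~Yang.
Applications of Hardy spaces associated with ball quasi-Banach function spaces.
arXiv:1901.05600, 2019.

\bibitem{Wil}
J.~M. Wilson.
On the atomic decomposition for Hardy spaces.
{\em Pacific J. Math.}, 116(1):201--207, 1985.

\end{thebibliography}

\end{document}
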